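\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\NOR}{\operatorname{NOR}}
\newcommand{\NAR}{\operatorname{NAR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tri}{\operatorname{Tri}}
\newcommand{\Trap}{\operatorname{Trap}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Dn}{\operatorname{Down}}
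\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ov}{\overline}

\title[Periodicity of noncommutative rowmotion]{Periodicity of noncommutative rowmotion on minuscule posets, root posets, and trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E18, 06A07, 16S85}
\keywords{birational rowmotion, free skew field, minuscule poset, noncommutative algebra, periodicity, reciprocity, root poset, trapezoid, universal localization.}

\begin{document}

\begin{abstract}
Joseph and Roby lifted antichain rowmotion to labelings by a skew field and showed that it has the same order as noncommutative order rowmotion. Grinberg and Roby later proved periodicity on a product of two chains over any ring, and conjectured it for three families of triangles and for trapezoids.

We prove all of these conjectures. More generally, we show that noncommutative rowmotion is periodic, over every ring, on all minuscule posets, all root posets of coincidental type, and all trapezoids. On minuscule posets it also satisfies reciprocity. One ingredient applies to every finite poset: an identity among iterates of rowmotion that holds for generic complex matrices holds in any ring in which those iterates are defined.
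\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\textit{Rowmotion} is a permutation of the order ideals, or of the antichains, of a finite poset $P$; see~\cite{SW}. Einstein and Propp~\cite{EP} lifted it to a piecewise-linear map and then to a \textit{birational} map on labelings of $P$. The birational map usually has infinite order, but it is periodic on several families that come from Lie theory. Grinberg and Roby~\cite{GR1,GR2} proved this for rectangles and various triangles, Okada~\cite{Oka} for all minuscule posets, and Johnson and Liu~\cite{JL} for trapezoids. Minuscule posets, trapezoids, and the root posets of the \textit{coincidental} types $A_n$, $B_n$, $H_3$, $I_2(m)$ share many other remarkable properties~\cite{HPPW,Hop}.

Grinberg observed that birational rowmotion still makes sense when the labels do not commute. Joseph and Roby~\cite{JR} called his map \textit{NOR-motion} and constructed its antichain counterpart, \textit{NAR-motion}. They proved that the two maps are conjugate, and so have the same order, but left open whether this order is finite on rectangles. Grinberg and Roby~\cite{GR3} settled that question over an arbitrary ring. They also found a four-element poset on which rowmotion is periodic for commuting labels and not in general, so the commutative theorems do not lift automatically. They conjectured that periodicity does lift for the upper, lower, and right halves of a square, and for trapezoids. As they noted, the right half can be handled when $2$ is invertible.

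Our goal is to prove these conjectures and to complete the list. We establish noncommutative periodicity on \emph{every} minuscule poset, coincidental root poset, and trapezoid, including the exceptional posets of types $E_6$, $E_7$, and $H_3$ (Theorem~\ref{thm:per}). The ring is arbitrary, and we assume only that the iterate in the statement is defined. We also extend the reciprocity theorem of~\cite{GR3} to every minuscule poset (Theorem~\ref{thm:rec}). This determines the common order of NOR-motion and NAR-motion on all of these posets (Corollary~\ref{cor:order}).

The paper is arranged as follows. Section~\ref{sec:background} gives the definitions and states the main results. Section~\ref{sec:generic} removes an obstacle emphasized in~\cite{GR3}, the lack of a density argument over general rings. We show that, for any finite poset, it is enough to consider generic complex matrices.

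In Section~\ref{sec:stationary} we regard a whole orbit as a single fixed point of rowmotion over a larger ring. Periodicity then becomes a commutation relation with the top label, and the classical minuscule posets and the root posets of types $A$ and $I_2$ follow quickly. Section~\ref{sec:trap} treats trapezoids, including type $B$, by means of a linear problem with a central parameter. Section~\ref{sec:exc} treats the three exceptional posets. None of the proofs needs a computer.

\section{Rowmotion in the noncommutative realm}\label{sec:background}

\subsection{Toggles and NOR-motion}

Let $P$ be a nonempty finite poset, and let $\widehat P$ be $P$ with a new minimum $\widehat0$ and a new maximum $\widehat1$. Cover relations $u\lessdot v$ are taken in $\widehat P$. Let $\kk$ be any associative ring with $1$, and write $\ov x$ for $x^{-1}$. A \textbf{labeling} is a map $f:\widehat P\to\kk$ for which $a=f(\widehat0)$ and $b=f(\widehat1)$ are invertible.

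\begin{defn}[Grinberg; see \cite{JR,GR3}]
For $v\in P$, the \textbf{toggle} $T_v$ is the partial map that replaces $f(v)$ by
\[
\Big(\sum_{u\lessdot v}f(u)\Big)\cdot\ov{f(v)}\cdot\ov{\sum_{w\gtrdot v}\ov{f(w)}}
\]
and fixes the other labels. \textbf{NOR-motion} is $\NOR=T_{v_1}\cdots T_{v_n}$, where $(v_1,\dots,v_n)$ is any linear extension of $P$.
\end{defn}

Call an application of $T_v$ \textbf{regular} if all labels and both sums are invertible. It can then be undone by the same formula with the three factors in the opposite order. If $\NOR f$ is defined, then each of its toggles is regular. Indeed, the new label of a nonminimal element is inverted by a later toggle, and the lower sum at a minimal element is $a$. The same observations show that $a$ and $b$ are automatically invertible when $\NOR^2f$ is defined.

\subsection{The posets}

Our posets are graded. The \textbf{level} $|v|$ is the rank of $v$ in $\widehat P$, so that $|\widehat0|=0$, and we put $h=|\widehat1|$. Subsets of $\zz_{>0}^2$ carry the componentwise order.

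The \textbf{minuscule posets}~\cite{Pro} are the following. Each has an order-reversing involution $v\mapsto v^*$.
\begin{itemize}
\item The \textbf{rectangle} $[m]\times[n]$, with $(i,j)^*=(m+1-i,n+1-j)$.
\item The \textbf{shifted staircase} $S_n=\{(i,j):i\le j\le n\}$, with $(i,j)^*=(n+1-j,n+1-i)$.
\item The \textbf{double-tailed diamond}: a $k$-element chain, then two incomparable elements, then another $k$-element chain. The involution swaps the two middle elements if $k$ is odd and fixes them if $k$ is even.
\item The poset $P_{E_6}$, whose rows $i=1,\dots,4$ occupy the columns $[1,5]$, $[3,5]$, $[4,6]$, $[4,8]$, with $(i,j)^*=(5-i,9-j)$.
\item The poset $P_{E_7}$, whose rows $i=1,\dots,9$ occupy the columns $[1,6]$, $[4,6]$, $[5,7]$, $[5,9]$, $[5,9]$, $[8,9]$, $\{9\}$, $\{9\}$, $\{9\}$, with $(i,j)^*=(10-j,10-i)$.
\end{itemize}
For $n\ge 2s$, the \textbf{trapezoid} is
\[
\Trap_{s,n}=\{(i,j):1\le i\le s,\ i\le j\le n-i\}.
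\]
The \textbf{root posets of coincidental type} are the duals of the following posets~\cite{HPPW}.
\begin{itemize}
\item Type $A_{n-1}$: the triangle $\Tri_n=\{(i,j):i+j\le n\}$.
\item Type $B_s$: the trapezoid $\Trap_{s,2s}$.
\item Type $H_3$: the poset $P_{H_3}=\{(i,j)\in P_{E_7}:i+j\le10\}$.
\item Type $I_2(m)$, $m\ge3$: an $(m-2)$-element chain, then two incomparable elements.
\end{itemize}
In type $A$ put $(i,j)'=(j,i)$. In type $I_2(m)$ with $m$ odd, let $v\mapsto v'$ swap the two incomparable elements. In all other cases put $v'=v$.

\subsection{Periodicity and reciprocity}

\begin{thm}\label{thm:per}
Let $P$ be a minuscule poset, a root poset of coincidental type, a trapezoid, or the dual of one of these. Let $f$ be a labeling of $P$ over any ring such that $\NOR^hf$ is defined. Then for all $v\in P$,
\[
(\NOR^hf)(v)=a\ov b\cdot f(v')\cdot\ov ab.
\]
\end{thm}

\begin{thm}\label{thm:rec}
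Let $P$ be a minuscule poset and $v\in P$. Let $f$ be a labeling of $P$ over any ring such that $\NOR^{|v|}f$ is defined. Then
\[
(\NOR^{|v|}f)(v)=a\cdot\ov{f(v^*)}\cdot b.
\]
\end{thm}

For rectangles, both statements are the main theorems of~\cite{GR3}, and we will use that case. The conjectures of~\cite{GR3} are Theorem~\ref{thm:per} for $\Tri_n$ and its dual, for $S_n$, and for the dual of $\Trap_{s,n}$. The proofs occupy the rest of the paper.

Joseph and Roby work over a skew field containing an infinite field, with $a=1$ and $b$ central. They show that NAR-motion is conjugate to NOR-motion by the down-transfer map~\cite[\S5]{JR}.

\begin{cor}\label{cor:order}
In the setting of~\cite{JR}, let $P$ be as in Theorem~\ref{thm:per}. Then $\NOR$ and $\NAR$ have order exactly $h$ if $v\mapsto v'$ is the identity, and exactly $2h$ otherwise.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:per}, $\NOR^h$ permutes the labels by $v\mapsto v'$. Even for commuting labels, the order on a graded poset is a multiple of $h$~\cite{GR1}.
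\end{proof}

\section{From generic matrices to arbitrary rings}\label{sec:generic}

Each toggle is a birational automorphism of the space $M_d(\cc)^{\widehat P}$ of matrix labelings. It and its inverse are defined at every labeling by positive scalars. We say that a property holds for \textbf{generic} matrix labelings if it holds outside a countable union of proper subvarieties. For instance, a generic labeling has a two-sided infinite orbit.

\begin{thm}\label{thm:generic}
Let $P$ be any finite poset. Consider a noncommutative polynomial with integer coefficients in the labels of $f,\NOR f,\dots,\NOR^Nf$ and their inverses. Suppose that, for every $d$, it vanishes for generic $f\in M_d(\cc)^{\widehat P}$. Then it vanishes for every labeling $f$, over every ring, for which $\NOR^Nf$ is defined.
\end{thm}

\begin{ex}
The analogous statement for arbitrary rational expressions is false. As pointed out in~\cite{GR3}, the identity $x\cdot\ov{yx}\cdot y=1$ holds in skew fields, and also for matrices, but it fails in some rings. The trouble is that $yx$ is reducible. A toggle only inverts linear forms in suitable coordinates, and these are irreducible.
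\end{ex}

\subsection{Universal localization}

For a ring $R$ and a set $\Sigma$ of square matrices over $R$, the \textbf{universal localization} $R_\Sigma$ is obtained by freely adjoining inverses of these matrices. By Cramer's rule~\cite[Ch.~7]{Cohn}, freely inverting one element of $R_\Sigma$ amounts to adding one square matrix to $\Sigma$.

An $n\times n$ matrix is \textbf{full} if it is not the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. We use the following facts about a free algebra $R=\qq\langle X\rangle$.

\begin{enumerate}
\item[(F1)] Inverting all full matrices gives a skew field containing $R$, the \textbf{free skew field}~\cite[\S7.5]{Cohn}. Each full matrix becomes invertible when generic $d\times d$ complex matrices are substituted for $X$, for some $d$. (This goes back to Amitsur~\cite{Ami}; see also~\cite[\S2]{KVV}.)
\item[(F2)] The modules $M_A=R^n/AR^n$, with $A$ full, form an abelian category in which every object has finite length. Chains of subobjects of $M_A$ come from factorizations $A=B_1\cdots B_k$ into square matrices, and have the $M_{B_i}$ as their successive quotients~\cite[Ch.~3]{Cohn}.
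\item[(F3)] Let $\Sigma$ be a set of full matrices. Suppose that it contains $1$, every block triangular matrix with diagonal blocks in $\Sigma$, and every square factor of a member of $\Sigma$. Then $R_\Sigma$ embeds in the free skew field~\cite[\S7.5, Prop.~5.7(ii)]{Cohn}.
\end{enumerate}
Berenstein and Retakh~\cite{BR} use (F3) in a similar spirit for their noncommutative marked surfaces.

\begin{lem}\label{lem:embed}
Let $R=\qq\langle X\rangle$, and suppose that $S=R_\Sigma$ embeds in some skew field. If $\ell$ is a nonzero linear form in $X$, then $S[\ell^{-1}]$ embeds in the free skew field on $X$.
\end{lem}

\begin{proof}
Each $A\in\Sigma$ is invertible over a skew field, hence full. A square matrix over $S$ with a one-sided inverse is invertible, so all square factors of $A$ are invertible over $S$. Also $M_\ell$ is simple in the category of (F2), since $\ell$ has degree $1$.

Let $\Sigma'$ consist of the full matrices $B$ such that every composition factor of $M_B$ is isomorphic to $M_\ell$ or to a composition factor of some $M_A$ with $A\in\Sigma$. A full matrix $B$ is invertible over an $R$-ring $S'$ exactly when $\Hom_R(M_B,S')=\Ext^1_R(M_B,S')=0$, and this condition is preserved by extensions of modules. Therefore $S[\ell^{-1}]=R_{\Sigma'}$. The set $\Sigma'$ satisfies the hypotheses of (F3) by the Jordan--H\"older theorem.
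\end{proof}

To reach rings that are not $\qq$-algebras, we use the description of universal localization through derived categories due to Neeman and Ranicki~\cite{NR} and Dwyer~\cite{Dwy}.

\begin{lem}\label{lem:torsion}
Every universal localization $R_\Sigma$ of $R=\zz\langle X\rangle$ is torsion-free as an abelian group.
\end{lem}

\begin{proof}
We work in the derived category of right $R$-modules. Call a complex $M$ \emph{local} if it receives no nonzero morphism from any shift of a complex $R^n\xrightarrow{A}R^n$ with $A\in\Sigma$. Equivalently, each $A$ acts bijectively on each $H_j(M)^n$; that is, each $H_j(M)$ is an $R_\Sigma$-module. Bousfield localization at a set of perfect complexes~\cite[\S1]{Nee} provides a morphism $R\to L$, with $L$ local, such that
\[
\Hom(L,M)\longrightarrow\Hom(R,M)=H_0(M)
\]
is bijective for every local $M$.

Taking $M=R_\Sigma$ gives a map $H_0(L)\to R_\Sigma$ with $1$ in its image. This map is $R_\Sigma$-linear because $R\to R_\Sigma$ is a ring epimorphism, so it is a split surjection. It is thus enough to show that $H_0(L)$ has no $p$-torsion for any prime $p$.

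Let $R'=\ff_p\langle X\rangle$ and $L'=L\otimes_R^{\mathbf L}R'$. Over $R$, the complex $L'$ is the cone of $p:L\to L$. Hence it is local, and $N=H_1(L')$ surjects onto the kernel of $p$ on $H_0(L)$. The ring $R'$ is hereditary, so $N[1]$ is a direct summand of $L'$ in the derived category of $R'$. But
\[
\Hom_{R'}(L',N[1])=\Hom_R(L,N[1])=H_0(N[1])=0.
\]
Thus $N=0$.
\end{proof}

\subsection{The universal ring of an orbit}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Write $\NOR^N$ as a sequence of toggles. Let $\calu_0$ be the free ring on indeterminates $f(v)$, $v\in\widehat P$, with their inverses adjoined. Obtain $\calu_j$ from $\calu_{j-1}$ by freely inverting the two sums in the $j$th toggle. A homomorphism $\calu_j\to\kk$ is then the same as a labeling over $\kk$, with invertible labels, for which the first $j$ toggles are regular. We must show that our polynomial is zero in the last of these rings, which we call $\calu$.

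A regular toggle and its inverse use the same two sums. So $\calu_j$ can equally be built backwards, by successively inverting elements, from the free ring on the labels present after the $j$th toggle. Hence $\calu_j$ is a universal localization of the free ring on these current labels, and also of the free ring on their inverses.

We claim that each $\calu_j\otimes\qq$ embeds in a skew field. For $j=0$, apply Lemma~\ref{lem:embed} once for each indeterminate. To pass from $j$ to $j+1$, we invert a linear form in the current labels and then a linear form in their inverses. Two applications of Lemma~\ref{lem:embed}, one for each set of generators, complete the induction.

Now apply Lemma~\ref{lem:embed} with the original generators and $\ell=f(\widehat0)$. Together with Lemma~\ref{lem:torsion}, it shows that $\calu$ embeds in the free skew field on the $f(v)$. If $s\in\calu$ is nonzero, then $(\calu\otimes\qq)[s^{-1}]$ is the localization of the free algebra at finitely many matrices. These are invertible over the free skew field, so their block sum is full. By (F1), $s$ evaluates to an invertible matrix at generic labelings of some size $d$. This proves the contrapositive of the theorem.
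\end{proof}

\section{Stationary labelings}\label{sec:stationary}

\subsection{Orbits as fixed points}

From now on $P$ is graded and $\LL$ is a $\qq$-algebra. For a map $g:\widehat P\to\LL^\times$ with $g(\widehat0)=1$, we write
\[
U(v)=\sum_{w\gtrdot v}g(w),\qquad D(v)=\sum_{u\lessdot v}\ov{g(u)},\qquad x=U(\widehat0),\qquad q=g(\widehat1).
\]

\begin{defn}
The map $g$ is \textbf{stationary} if, for every $v\in P$, the element $D(v)$ is invertible and
\begin{equation}\label{eq:stat}
U(v)=g(v)D(v)g(v).
\end{equation}
Equivalently, $v\mapsto\ov{g(v)}$ is a fixed point of $\NOR$.
\end{defn}

Let $(f_t)_{t\in\zz}$ be a two-sided orbit over $\kk=M_d(\cc)$, so that
\begin{equation}\label{eq:orbit}
\sum_{w\gtrdot v}\ov{f_t(w)}=\ov{f_t(v)}\Big(\sum_{u\lessdot v}f_{t-1}(u)\Big)\ov{f_{t-1}(v)}.
\end{equation}
As is common for discrete integrable systems, we pass to difference operators. Let $\LL=\kk^\zz[T^{\pm1}]$, where $(T\phi T^{-1})_t=\phi_{t-1}$ for a sequence $\phi\in\kk^\zz$, and put
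\begin{equation}\label{eq:assoc}
g(v)=\big(\ov{f_t(v)}\,a\big)_{t\in\zz}\;T^{|v|}.
\end{equation}
Then \eqref{eq:stat} is exactly \eqref{eq:orbit}. We call $g$ the stationary labeling \textbf{associated} with the orbit.

\begin{prop}\label{prop:reduce}
Theorem~\ref{thm:per} holds for $P$ if, for every $d$, the stationary labeling associated with a generic orbit satisfies
\begin{equation}\label{eq:per}
g(v)\,q=q\,g(v')\qquad\text{for all }v\in P.
\end{equation}
Theorems~\ref{thm:per} and~\ref{thm:rec} both hold for a minuscule poset $P$ if these labelings satisfy
\begin{equation}\label{eq:rec}
g(v)\,g(v^*)=q\qquad\text{for all }v\in P.
\end{equation}
\end{prop}

\begin{proof}
We have $q=\ov baT^h$. So \eqref{eq:per} says that $f_t(v)=a\ov bf_{t-h}(v')\ov ab$, and \eqref{eq:rec} says that $f_t(v)=a\ov{f_{t-|v|}(v^*)}\,b$. Also, \eqref{eq:rec} gives $g(v)q=g(v)g(v^*)g(v)=qg(v)$. Now apply Theorem~\ref{thm:generic}.
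\end{proof}

We will use two symmetries. First, a stationary labeling over $\LL$ is also stationary over the opposite ring. Second, $v\mapsto q\,\ov{g(v)}$ is stationary on the dual poset, with the same top label $q$; its upper and lower sums are $qD(v)$ and $U(v)\ov q$. Duality preserves \eqref{eq:per}. On matrix orbits it amounts to replacing $f_t(v)$ by $a\ov{f_{t+|v|-h}(v)}\,b$, a birational change of labeling, so it also preserves genericity. Hence we need only treat one poset from each dual pair.

\begin{lem}\label{lem:level}
If \eqref{eq:stat} holds at all levels below $d$, then
\[
\sum_{|v|=d}g(v)D(v)=x=\sum_{|v|=d}D(v)g(v).
\]
In particular, if $g$ is stationary and $v\in P$ is alone in its level, then $U(v)=xg(v)=g(v)x$.
\end{lem}

\begin{proof}
This is clear for $d=1$. For $d>1$, summing over cover relations gives
\[
\sum_{|v|=d}g(v)D(v)=\sum_{|u|=d-1}U(u)\ov{g(u)}=\sum_{|u|=d-1}g(u)D(u).
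\]
The other identity is symmetric.
\end{proof}

\subsection{Triangles and diamonds}

The reciprocity theorem of~\cite{GR3}, applied to a fixed point over $\LL$, says that every stationary labeling of a rectangle satisfies \eqref{eq:rec}. The next proof adapts the reflections used in~\cite{GR2} for commuting labels.

\begin{prop}\label{prop:tri}
Every stationary labeling of $S_n$ satisfies \eqref{eq:rec}. Every stationary labeling of $\Tri_n$ satisfies \eqref{eq:per}.
\end{prop}

\begin{proof}
Given $g$ on $S_n$, label both $(i,j)$ and $(j,i)$ in $[n]\times[n]$ by $2g(i,j)$, and label $\widehat1$ by $4q$. The sums $(U,D)$ become $(2U,D/2)$ off the diagonal and $(4U,D)$ on it. So the new labeling is stationary, and reciprocity on the square is \eqref{eq:rec} for $S_n$.

Given $g$ on $\Tri_n$, put $c=q/2$. Extend $g$ to $[n]\times[n]$ by giving the label $c$ to each $(i,j)$ with $i+j=n+1$. For $(i,j)\in\Tri_n$, give its reflection $(n+1-j,n+1-i)$ the label $c\,\ov{g(i,j)}\,c$, and give $\widehat1$ the label $c^2$. The equations on $\Tri_n$ are unchanged. On the middle level we have $U=cDc$. Here $D$ is invertible, because a sum of two adjacent maximal labels of $\Tri_n$ is one of the sums $U(v)$. At the reflection of $v\in\Tri_n$, the upper and lower sums are $cD(v)c$ and $\ov cU(v)\ov c$, so \eqref{eq:stat} holds there too. Reciprocity on the square now gives $g(i,j)\,c\,\ov{g(j,i)}\,c=c^2$, which is \eqref{eq:per}.
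\end{proof}

\begin{prop}\label{prop:diamond}
Every stationary labeling of a double-tailed diamond satisfies \eqref{eq:rec}. Every stationary labeling of the dual root poset of type $I_2(m)$ satisfies \eqref{eq:per}.
\end{prop}

\begin{proof}
Both posets begin with a $k$-element chain, labeled $x,x^2,\dots,x^k$. The next two labels $l,r$ satisfy $l+r=x^{k+1}$ and $l\ov x^kl=r\ov x^kr$. With $\delta=l-r$, the second equation becomes $x\delta=-\delta x$. So conjugation by $x$ swaps $l$ and $r$.

On the double-tailed diamond, Lemma~\ref{lem:level} shows that the upper chain has labels $\ov x^jq=q\ov x^j$ for $j=k,\dots,1$. Thus $q=(x^kl\ov x^k)l=(x^kr\ov x^k)r$, and \eqref{eq:rec} follows.

In type $I_2(k+2)$ we have $4q=4l\ov x^kl=x^{k+2}+\delta\ov x^k\delta$. Hence $xq=qx$ and $\delta q=(-1)^kq\delta$, which is \eqref{eq:per}.
\end{proof}

\section{Trapezoids}\label{sec:trap}

Let $g$ be a stationary labeling of $P=\Trap_{s,n}$, and let $\lambda$ be a central indeterminate. For $\phi\in\LL[\lambda]$, write $\phi^\ev$ and $\phi^\od$ for its even and odd parts. We record the first row of $g$ in the polynomial
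\[
G=\sum_{j=1}^{n-1}g(1,j)\lambda^j.
\]

\subsection{A linear relation for the first row}

\begin{lem}\label{lem:wave}
There is a polynomial $c\in\LL[\lambda]$, of degree at most $s$ and with constant term $1$, such that
\begin{equation}\label{eq:wave}
cG+c^\od+\lambda^nc^\circ q=0.
\end{equation}
Here $c^\circ$ means $c^\od$ if $s$ is even and $c^\ev$ if $s$ is odd.
\end{lem}

\begin{ex}
On $\Trap_{2,4}$, write $l=g(1,3)$ and $r=g(2,2)$. As in Proposition~\ref{prop:diamond}, we have $l+r=x^3$, $xl=rx$, and $q=l\ov x^2l$. Equation~\eqref{eq:wave} reads
\[
(1-x\lambda+r\ov x\lambda^2)(x\lambda+x^2\lambda^2+l\lambda^3)=x\lambda+xq\lambda^5.
\]
\end{ex}

\begin{proof}[Proof of Lemma~\ref{lem:wave}]
The maximal elements of $P$ are $(i,n-i)$ for $1\le i\le s$. Above them we introduce auxiliary points $o_i=(i,n+1-i)$, with
\[
D(o_i)=\ov{g(i,n-i)}+\ov{g(i-1,n+1-i)},
\]
where the second term is omitted for $i=1$. Define polynomials by $X_{s+1}=0$, $X_s=1$, and
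\begin{equation}\label{eq:X}
X_{i-1}=X_{i+1}-\lambda X_i\,q\,D(o_i)\qquad(i=s,\dots,1).
\end{equation}
All exponents in $X_i$ are at most $s-i$ and have the parity of $s-i$. So $c=X_0+X_1$ has degree at most $s$ and constant term $1$, and $X_1=c^\circ$.

Next define $\psi:P\to\LL[\lambda]$ from the top down. Put $\psi(i,n-i)=X_i+X_{i+1}$, and for nonmaximal $v=(i,j)$ put
\begin{equation}\label{eq:psi}
\psi(v)=\Big(\sum_{w\gtrdot v}\psi(w)g(w)\Big)\ov{U(v)}\quad\text{if }i<j,\qquad\quad\psi(i,i)=\psi(i,i+1)^\ev.
\end{equation}
Then $\psi=1$ on row $s$. We also set $\psi(0,j)=c$ for all $j$. Finally, let $F(v)=\psi(v)g(v)$ on $P$, let $F(o_i)=X_iq$, and let $F(s+1,j)=0$. For every $v=(i,j)\in P$, maximal or not, these definitions and \eqref{eq:stat} give
\begin{equation}\label{eq:flow}
F(v)D(v)=\psi(v)U(v)\ov{g(v)}=
\begin{cases}
\big(F(i,j+1)+F(i+1,j)\big)\ov{g(v)}&\text{if }i<j,\\
F(i,i+1)^\ev\;\ov{g(v)}&\text{if }i=j.
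\end{cases}
\end{equation}

We claim that for $(i,j)\in P$,
\begin{align}
\lambda F(i,j+1)\ov{g(i,j)}&=\psi(i,j)-\psi(i-1,j),\label{eq:L}\\
\lambda F(i+1,j)\ov{g(i,j)}&=\psi(i,j-1)-\psi(i,j)\qquad\text{if }i<j,\label{eq:R}
\end{align}
and that for $w=(i,j)\in P\cup\{o_1,\dots,o_s\}$,
\begin{equation}\label{eq:S}
\lambda F(w)D(w)=
\begin{cases}
\psi(i,j-1)-\psi(i-1,j)&\text{if }i<j,\\
-\psi(i-1,i)^\od&\text{if }i=j.
\end{cases}
\end{equation}
We induct downward on $i+j$. At $w=o_i$, equation \eqref{eq:S} is \eqref{eq:X}.

First we show that \eqref{eq:S} on one level implies \eqref{eq:L} and \eqref{eq:R} on the level below. On row $s$, both sides of \eqref{eq:R} vanish. Every other instance has on its left side some $F(w)$ with $w=(i,j)$ as in \eqref{eq:S}. If $1=i<j$ or $1<i=j$, the required instance is \eqref{eq:S} itself. If $1<i<j$, put $l=(i,j-1)$, $r=(i-1,j)$, and $u=(i-1,j-1)$. By \eqref{eq:psi} at $u$,
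\[
Z:=\big(\psi(l)-\psi(u)\big)g(l)=\big(\psi(u)-\psi(r)\big)g(r).
\]
Hence $ZD(w)=\psi(l)-\psi(r)=\lambda F(w)D(w)$. Since $D(w)=\ov{g(l)}\,U(u)\,\ov{g(r)}$ is invertible, $Z=\lambda F(w)$. This is \eqref{eq:L} at $l$ and \eqref{eq:R} at $r$.

Next, \eqref{eq:L} and \eqref{eq:R} at $(i,j)$ imply \eqref{eq:S} at $(i,j)$. If $i<j$, add them and use \eqref{eq:flow}. If $i=j$, take the odd part of \eqref{eq:L}, note that $\psi(i,i)$ is even, and use \eqref{eq:flow}. The claim is proved.

On the first row, \eqref{eq:L} says that $F(1,j)=c\,g(1,j)+\lambda F(1,j+1)$ for $1\le j\le n-1$. Therefore $\lambda F(1,1)=cG+\lambda^nX_1q$. On the other hand, $\lambda F(1,1)=-c^\od$ by \eqref{eq:S}.
\end{proof}

\subsection{Periodicity on trapezoids}

\begin{prop}\label{prop:trap}
Every stationary labeling of $\Trap_{s,n}$ satisfies \eqref{eq:per}.
\end{prop}

\begin{proof}
Lemma~\ref{lem:wave} for the opposite ring gives a polynomial $e$, of degree at most $s$ and with constant term $1$, such that
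\begin{equation}\label{eq:wave-op}
Ge+e^\od+\lambda^nq\,e^\circ=0.
\end{equation}
Computing $cGe$ from \eqref{eq:wave} and from \eqref{eq:wave-op} shows that $\lambda^n$ divides
\[
c^\od e-c\,e^\od=c^\od e^\ev-c^\ev e^\od.
\]
This polynomial is odd and has degree at most $2s\le n$, so its degree is less than $n$. It is therefore zero, and in $\LL[[\lambda]]$ we may put $N=c^{-1}c^\od=e^\od e^{-1}$.

Let $N^\circ=N$ if $s$ is even and $N^\circ=1-N$ if $s$ is odd. Equations \eqref{eq:wave} and \eqref{eq:wave-op} become
\[
G+N+\lambda^nN^\circ q=0=G+N+\lambda^nqN^\circ.
\]
So $q$ commutes with $N^\circ$, hence with $N$, hence with $G$. Thus $q$ commutes with the labels in the first row. Every other label is obtained from labels in earlier rows by
\begin{equation}\label{eq:rows}
g(i+1,j)=g(i,j)D(i,j)g(i,j)-g(i,j+1),
\end{equation}
so $q$ commutes with all of them.
\end{proof}

\section{The exceptional posets}\label{sec:exc}

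\subsection{Types $E_6$ and $E_7$}

Let $g$ be a stationary labeling of $P=P_{E_6}$ or $P=P_{E_7}$, and put $k=3$ or $k=4$, respectively. The poset begins and ends with a $k$-element chain. The main step is to prove reciprocity at the element $(2,k)$. Our method is a variant of the conversion lemma of~\cite{GR3} and of the chain shifting of~\cite{JL}.

For a maximal chain $C=(v_1\lessdot\cdots\lessdot v_{h-1})$ of $P$, define the \textbf{down weight} and \textbf{up weight}
\[
\Dn(C)=\prod_{i}\ov{D(v_{i+1})}\;\ov{g(v_i)},\qquad\Up(C)=\prod_{i}g(v_{i+1})\,\ov{U(v_i)},
\]
where $i$ runs from $h-2$ on the left to $1$ on the right. Extend both additively to sets of maximal chains. They behave like the laws of a descending and an ascending random walk: the factors for the steps leaving any element sum to $1$.

\begin{lem}\label{lem:conj}
We have $\Dn(C)=\ov x\,\Up(C)\,x$.
\end{lem}

\begin{proof}
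Put $A(v)=\ov{g(v)}\;\ov{D(v)}=\ov{U(v)}\,g(v)$. Then
\[
\Dn(C)=g(v_{h-1})A(v_{h-1})\cdots A(v_2)\,\ov x,\qquad\Up(C)=g(v_{h-1})A(v_{h-2})\cdots A(v_1)\,\ov x.
\]
Now $A(v_1)=\ov x$. By Lemma~\ref{lem:level}, $A(v_{h-1})=\ov x$ as well, and this commutes with $g(v_{h-1})$.
\end{proof}

A \textbf{diamond} of $P$ has a bottom $(i,j)$, a left element $(i+1,j)$, a right element $(i,j+1)$, and a top $(i+1,j+1)$. A \textbf{setting} $\omega$ assigns $0$ or $1$ to each diamond, and it determines two maximal chains. The \textbf{descending chain} starts at the maximum of $P$, and from the top of a diamond it moves left exactly when $\omega=1$ there. The \textbf{ascending chain} starts at the minimum, and from the bottom of a diamond it moves right exactly when $\omega=1$ there.

\begin{lem}\label{lem:bool}
Let $\calb,\calb'$ be sets of maximal chains. Suppose that, for every setting, the descending chain lies in $\calb$ if and only if the ascending chain lies in $\calb'$. Then $\Dn(\calb)=\Up(\calb')$.
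\end{lem}

\begin{proof}
For a diamond with bottom $u$, left element $l$, right element $r$, and top $w$, we have $D(w)=\ov{g(l)}\,U(u)\,\ov{g(r)}$. Hence
\[
p:=\ov{D(w)}\;\ov{g(l)}=g(r)\,\ov{U(u)}.
\]
So the steps $w\to l$ and $u\to r$ both have weight $p$, and the steps $w\to r$ and $u\to l$ both have weight $1-p$. Forced steps have weight $1$. Thus $\Dn(\calb)$ and $\Up(\calb')$ are polynomials in the $p$'s. Each monomial contains at most one variable from each level, in decreasing order of level. Two such polynomials are equal if they agree whenever all variables are $0$ or $1$, and this is the hypothesis.
\end{proof}

\begin{lem}\label{lem:seed}
We have $g(2,k)\,g\big((2,k)^*\big)=q$.
\end{lem}

\begin{proof}
Let $\sigma_i$ be the truth value of ``the descending chain avoids the right element of diamond $i$''. Let $\rho_i$ be that of ``the ascending chain contains the right element of diamond $i$''. We write ``and'' as a product.

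In $P_{E_6}$, let diamonds $1,\dots,5$ have bottoms $(1,3)$, $(1,4)$, $(2,4)$, $(3,4)$, $(3,5)$. Then
\begin{gather*}
\sigma_5=\omega_5,\quad\sigma_4=\omega_4\sigma_5,\quad\sigma_3=\omega_3\vee\sigma_4,\quad\sigma_2=\omega_2\vee\sigma_3,\quad\sigma_1=\omega_1\sigma_2,\\
\rho_1=\omega_1,\quad\rho_2=\omega_2\rho_1,\quad\rho_3=\omega_3\vee\rho_2,\quad\rho_4=\omega_4\vee\rho_3,\quad\rho_5=\omega_5\rho_4.
\end{gather*}
Substituting gives the three identities
\begin{gather*}
\sigma_1=\omega_1(\omega_2\vee\omega_3\vee\omega_4\omega_5)=\rho_1(\rho_3\vee\rho_5),\\
\sigma_1\vee\sigma_3\sigma_5=\omega_1(\omega_2\vee\omega_3)\vee\omega_5(\omega_3\vee\omega_4)=\rho_5\vee\rho_3\rho_1,\\
\sigma_5(\sigma_3\vee\sigma_1)=\omega_5(\omega_4\vee\omega_3\vee\omega_2\omega_1)=\rho_5.
\end{gather*}

In $P_{E_7}$, let diamonds $1,\dots,8$ have bottoms $(1,4)$, $(1,5)$, $(2,5)$, $(3,5)$, $(4,6)$, $(4,7)$, $(4,8)$, $(5,8)$. Let diamonds $\alpha,\beta$ have bottoms $(4,5)$, $(3,6)$. Then
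\begin{gather*}
\sigma_8=\omega_8,\quad\sigma_7=\omega_7\vee\sigma_8,\quad\sigma_6=\omega_6\sigma_7,\quad\sigma_5=\omega_5\sigma_6,\quad\sigma_\beta=\omega_\beta\vee\sigma_5,\\
\sigma_4=\omega_\alpha\sigma_5\vee\omega_4\sigma_\beta,\quad\sigma_3=\omega_3\vee\sigma_4,\quad\sigma_2=\omega_2\vee\sigma_3,\quad\sigma_1=\omega_1\sigma_2.
\end{gather*}
The recursion for $\rho$ is obtained by the symmetry that swaps $\sigma$ with $\rho$, each numerical index $i$ with $9-i$, and ``and'' with ``or''. We have the four identities
\begin{align*}
\sigma_1&=\rho_1(\rho_3\vee\rho_\beta\vee\rho_6\rho_8),\\
\sigma_1\vee\sigma_3\sigma_\beta(\sigma_6\vee\sigma_8)&=\rho_1(\rho_3\vee\rho_\beta)\vee\rho_8(\rho_6\vee\rho_\beta),\\
(\sigma_1\vee\sigma_3\sigma_\beta)(\sigma_8\vee\sigma_6\sigma_\beta)&=\rho_8(\rho_6\vee\rho_\beta\vee\rho_3\rho_1),\\
\sigma_8\vee\sigma_6\sigma_\beta(\sigma_3\vee\sigma_1)&=\rho_8.
\end{align*}
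Indeed, put $\xi=\omega_5\omega_6(\omega_7\vee\omega_8)$. Both sides of the first identity expand to
\[
\omega_1\big(\omega_2\vee\omega_3\vee\omega_4\omega_\beta\vee\xi(\omega_4\vee\omega_\alpha)\big),
\]
and both sides of the second expand to
\[
\omega_1(\omega_2\vee\omega_3\vee\omega_4\omega_\beta)\vee\omega_\beta(\omega_3\vee\omega_4)(\omega_8\vee\omega_6\omega_7)\vee\xi(\omega_3\vee\omega_4\vee\omega_\alpha).
\]
The last two are the images of these under the symmetry.

In each list, the right side of one identity and the left side of the next describe complementary sets of chains. Negate every second identity and apply Lemma~\ref{lem:bool}. We obtain sets $\calb_0,\dots,\calb_k$ with $\Dn(\calb_{j-1})=\Up(\calb_j)$ for $1\le j\le k$. Here $\calb_0$ consists of the chains through $(2,k)$. The set $\calb_k$ consists of the chains through $(2,k)^*$, which is $(3,6)$ in $P_{E_6}$ and $(6,8)$ in $P_{E_7}$. By Lemma~\ref{lem:conj},
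\[
\Dn(\calb_k)=\ov x^{k+1}\Up(\calb_0)\,x^{k+1}.
\]
Lemma~\ref{lem:level} gives $U(1,k)=x^{k+1}$ and $\ov{D\big((1,k)^*\big)}=\ov x^{k+1}q$. Hence $\Up(\calb_0)=g(2,k)\ov x^{k+1}$ and $\Dn(\calb_k)=\ov x^{k+1}q\,\ov{g\big((2,k)^*\big)}$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:E}
The stationary labeling associated with a generic matrix orbit on $P_{E_6}$ or $P_{E_7}$ satisfies \eqref{eq:rec}.
\end{prop}

\begin{proof}
By duality, $g^*(v)=q\,\ov{g(v^*)}$ is stationary on $P$. We show that $g=g^*$ level by level. If they agree up to some level, then by \eqref{eq:stat} they have the same sums $U(v)$ on that level. Adjacent elements of the next level are the two covers of a common element. So it suffices to have agreement at one element of the next level, and this is automatic if some element has that one as its only upper cover. The levels with no such element are $1$, $k+1$, and level $9$ of $P_{E_7}$. Lemmas~\ref{lem:level} and~\ref{lem:seed} settle the first two. So far the argument applies to any stationary labeling.

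Let $y_1,y_2,y_3$ be the labels of $(5,5)$, $(4,6)$, $(3,7)$ in $P_{E_7}$, and let $y_i^*=q\ov{y_i}$. Agreement up to level $8$ gives $y_i+y_{i+1}=q(\ov{y_i}+\ov{y_{i+1}})$ for $i=1,2$. The same statement for the opposite ring gives $y_i+y_{i+1}=(\ov{y_i}+\ov{y_{i+1}})q$. Therefore
\begin{equation}\label{eq:middle}
y_i^*+y_{i+1}^*=y_i+y_{i+1},\qquad\ov{y_i^*}+\ov{y_{i+1}^*}=\ov{y_i}+\ov{y_{i+1}}.
\end{equation}

Fix $t$, and let $Y_i,Y_i^*$ be the $t$th entries of the sequences $y_iT^{-9}$ and $y_i^*T^{-9}$. These matrices are rational functions of $f_t$, and they satisfy \eqref{eq:middle} identically. They are defined, and are positive scalars, at every positive scalar labeling. Choose such a labeling with $Y_1,Y_2,Y_3$ distinct. There \eqref{eq:middle} gives $\{Y_1^*,Y_2^*\}=\{Y_1,Y_2\}$ and $\{Y_2^*,Y_3^*\}=\{Y_2,Y_3\}$, so $Y_i^*=Y_i$. The map $(A,B)\mapsto(A+B,\ov A+\ov B)$ on pairs of matrices has invertible differential at a pair of distinct positive scalars, so it is injective nearby. Hence $Y_i^*=Y_i$ near our labeling, and thus identically. This settles level $9$.
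\end{proof}

\subsection{Type $H_3$}

The posets $S_5$ and $P_{H_3}$ both have $15$ elements and $h=10$, and they have the same order polynomial~\cite{HPPW}. We construct an equivariant map from labelings of the first to labelings of the second.

\begin{notation}
For $\phi\in\LL$, write $\phi_j=x^j\phi\,\ov x^j$. The \textbf{reduced label} of $v$ is $\widetilde g(v)=g(v)\ov x^{|v|}$, and we put $\kappa=q\ov x^{10}$. In this notation \eqref{eq:stat} becomes
\begin{equation}\label{eq:red}
\sum_{u\gtrdot v}\widetilde g(u)_0=\widetilde g(v)_0\Big(\sum_{u\lessdot v}\ov{\widetilde g(u)_1}\Big)\widetilde g(v)_1.
\end{equation}
\end{notation}

\begin{lem}\label{lem:three}
Suppose that one level has exactly two elements, with reduced labels $e,k$, and that the next has exactly three, with reduced labels $z,m,y$. Suppose that $e$ is covered by $z,m$, that $k$ is covered by $m,y$, and that \eqref{eq:red} holds up to the level of $e,k$. Put $\theta=1-(z_0+m_0)\ov{e_1}$ and $\theta'=1-\ov{e_1}(z_1+m_1)$. Then
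\[
z_0\ov{e_1}z_1+y_0\ov{k_1}y_1-m_0(\ov{e_1}+\ov{k_1})m_1=z_0+z_1+\theta(e_1+k_1)\theta'-e_1.
\]
\end{lem}

\begin{proof}
By definition, $z_0=(1-\theta)e_1-m_0$ and $z_1=e_1(1-\theta')-m_1$. Lemma~\ref{lem:level} gives $y_0=\theta k_1-m_0$ and $y_1=k_1\theta'-m_1$. After substitution, both sides equal $(1-\theta)e_1(1-\theta')+\theta k_1\theta'-m_0-m_1$.
\end{proof}

Let $g$ be a stationary labeling of $S_5$, with reduced labels $\alpha,\gamma,\delta,\pi$ at $(1,3)$, $(2,2)$, $(1,4)$, $(1,5)$. The first few equations give
\[
\alpha+\gamma=1,\qquad\widetilde g(2,3)=\gamma_0\gamma_1,\qquad\delta=\alpha_0\alpha_1-\gamma_0\gamma_1=\alpha_0+\alpha_1-1.
\]
By Proposition~\ref{prop:tri}, $q$ commutes with every label. In particular, $\kappa_1=\kappa$ and $\gamma_0\kappa=\kappa\gamma_{10}$.

\begin{lem}\label{lem:S5}
We have
\[
\pi_0\pi_5=\kappa,\qquad\delta_0\pi_4=\pi_0\delta_5,\qquad\delta_0\delta_4=\alpha_0\pi_3+\pi_0\alpha_5,\qquad\delta_1-\pi_0-\pi_1=\gamma_0\gamma_3.
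\]
\end{lem}

\begin{proof}
Write $A,B,C$ for $g(1,3),g(1,4),g(1,5)$. Reciprocity gives $C^2=g(2,4)^2=q$ and $g(2,5)=q\ov B$. Equation \eqref{eq:stat} at $(1,5)$ then says that $C^2\ov B=C\ov BC$, so $BC=CB$. At $(1,4)$ it says that $g(2,4)=Z-C$, where $Z=B\ov AB$. From $(Z-C)^2=C^2$ we get $1=C\ov Z+\ov ZC$, that is, $B^2=CA+AC$. These are the first three identities.

For the last, apply Lemma~\ref{lem:three} with $e=\delta$ and $z=\pi$. Its left side is zero because $U(1,5)+U(3,3)=U(2,4)$. On the right side, $\theta=\gamma_0\ov{\alpha_1}$, $\theta'=\ov{\alpha_2}\gamma_3$, and $e_1+k_1=\alpha_1\alpha_2$.
\end{proof}

Now define the following elements of $\LL$:
\begin{gather*}
s=\alpha_1-\pi_0,\quad r=1-s,\quad w=s_0+s_1-1,\quad n=r_1-s_0s_2,\quad e=r_0r_3-w_1,\\
k=w_0\ov{r_2}w_1\ov{r_1}w_2,\quad z=(\delta_0-\pi_0)\pi_4,\quad m=e_0\ov{n_1}e_1-z_0,\quad y=\gamma_0w_3-w_0\ov{r_2}w_3.
\end{gather*}
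Place them on $P_{H_3}$ as below, with the label of $(i,j)$ in row $i$ and column $j$.
\[
\begin{array}{ccccccc}
1&1&1&1&s&w&\\
&&&r&r_0r_1&w_0\ov{s_1}w_1&\\
&&&&n&k&y\\
&&&&e&m&\\
&&&&z&&
\end{array}
\]

\begin{lem}\label{lem:H3}
If all entries of this array are invertible, then they satisfy \eqref{eq:red} on $P_{H_3}$ with reduced top label $\kappa$.
\end{lem}

\begin{proof}
Direct expansion gives
\begin{gather*}
w_0=s_1-r_0=s_0-r_1=1-r_0-r_1=s_0s_1-r_0r_1,\qquad n_0=s_0r_2-w_0=r_0s_2-w_1,\\
e_0=s_0s_3-w_0-w_2,\qquad n_1-e_0=w_0r_3,\qquad n_0-e_0=r_0w_2.
\end{gather*}
The equations on the first row, at $(2,4)$, and at $(4,5)$ are immediate. At $(2,5)$, $(2,6)$, and $(3,5)$, the right sides of \eqref{eq:red} are, respectively,
\begin{align*}
r_0(\ov{s_1}-1)r_2&=n_0+(s_1-r_0)\ov{s_1}(s_1-r_2)=n_0+w_0\ov{s_1}w_1,\\
w_0s_2\ov{r_2}\,(\ov{r_1}w_1\ov{s_2})\,w_2&=w_0s_2\ov{r_2}\,(\ov{s_2}w_1\ov{r_1})\,w_2=k_0,\\
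n_0\ov{r_2}\,\ov{r_1}n_1&=(s_0-w_0\ov{r_2})(s_3-\ov{r_1}w_2)\\
&=e_0+w_0(\ov{r_2}\,\ov{r_1}-\ov{r_2}-\ov{r_1})w_2=e_0+k_0,
\end{align*}
as required.

The other four equations use Lemma~\ref{lem:S5}. We have $r_0=\gamma_1+\pi_0$ and $w_0=\delta_1-\pi_0-\pi_1=\gamma_0\gamma_3$. Hence
\begin{gather}
(\delta_0-\pi_0)(\delta_4-\pi_3)=\gamma_1\pi_3+\pi_0\gamma_4+\pi_0\pi_3=e_0,\label{eq:e}\\
z_0=\pi_0(\delta_5-\pi_4)=\kappa+\pi_0w_4,\qquad z_1=(\delta_1-\pi_1)\pi_5=\kappa+w_0\pi_5.\label{eq:z}
\end{gather}

\emph{At $(3,6)$.} Put $\theta=1-e_0\ov{n_1}=w_0r_3\ov{n_1}$. By Lemma~\ref{lem:level}, the right side of \eqref{eq:red} is $\theta k_1$. Since $m_0+z_0=(1-\theta)e_1$, we need
\[
y_0-z_0=\theta(e_1+k_1)-e_1=w_0\ov{r_2}n_2-e_1=w_0s_4-w_0\ov{r_2}w_3-e_1.
\]
Because $\gamma_0w_3=w_0\gamma_6$, this says that $z_0=e_1-w_0(s_4-\gamma_6)$. Now $s_4-\gamma_6=\delta_5-\pi_4$. So by \eqref{eq:e} and \eqref{eq:z}, the last expression is $(\delta_1-\pi_1-w_0)(\delta_5-\pi_4)=z_0$.

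\emph{At $(5,5)$.} Since $\pi_5\ov\kappa\pi_0=1$, equations \eqref{eq:e} and \eqref{eq:z} give $z_1\ov\kappa z_0=e_1$. Thus $z_0\ov{e_1}z_1=\kappa$.

\emph{At $(3,7)$.} From $r_2-\gamma_3=\pi_2$ we get $y_0=\gamma_0\pi_2\ov{r_2}w_3=w_0\ov{r_2}\pi_2\gamma_6$. The two expressions for $z_3$ in \eqref{eq:z} give $\pi_3w_7=w_2\pi_7$. Hence
\[
y_0\ov{k_1}y_1=\gamma_0\pi_2\ov{w_2}\pi_3\gamma_7=\gamma_0\pi_2\pi_7\ov{w_7}\gamma_7=\gamma_0\kappa\ov{\gamma_{10}}=\kappa.
\]

\emph{At $(4,6)$.} Apply Lemma~\ref{lem:three}, with $\theta$ as above and $\theta'=\ov{n_2}r_2w_4$. It gives
\[
2\kappa-m_0(\ov{e_1}+\ov{k_1})m_1=z_0+z_1+w_0w_4-e_1.
\]
By \eqref{eq:z}, $e_1=z_1\ov\kappa z_0=z_0+z_1-\kappa+w_0w_4$. Therefore $m_0(\ov{e_1}+\ov{k_1})m_1=\kappa$.
\end{proof}

\begin{prop}\label{prop:H3}
The stationary labeling associated with a generic matrix orbit on $P_{H_3}$ satisfies \eqref{eq:per}.
\end{prop}

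\begin{proof}
Let $\tau=(\sqrt5-1)/2$. There is a positive scalar stationary labeling of $S_5$ with $x=1$, $\alpha=\tau$, $\gamma=\tau^2$, $\delta=\tau^3$, and $q=\tau^{10}/4$. Its three middle labels equal $\tau^5/2$, and its upper half is given by \eqref{eq:rec}. For this labeling
\[
(s,w,n,e,z,m,y)\approx(0.573,\ 0.146,\ 0.099,\ 0.036,\ 0.0086,\ 0.0049,\ 0.0059),
\]
so every entry of the array is positive.

Now start from a generic orbit of $d\times d$ matrix labelings of $S_5$. By the previous paragraph, the entries of the array and its sums $D(v)$ are invertible. Multiplying the entry at $v$ by $x^{|v|}$, we obtain from Lemma~\ref{lem:H3} a stationary labeling of $P_{H_3}$ of the form \eqref{eq:assoc}. This is an orbit on $P_{H_3}$ with the same $a$ and $b$. It satisfies \eqref{eq:per}, since $q$ commutes with everything from which it was built. Taking the labelings at time $0$ defines a rational map
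\[
\Phi:M_d(\cc)^{17}\dashrightarrow M_d(\cc)^{17}.
\]

The new orbit determines $x$, $s$, and $y$. These determine $\gamma=(y+w_0\ov{r_2}w_3)\ov{w_3}$, and then $\alpha$, $\delta$, and $\pi=\alpha_1-s$. So it determines the first row of $g$, and by \eqref{eq:rows} all of $g$. Thus $\Phi$ is injective on generic labelings, and is therefore dominant. The periodicity identity on $P_{H_3}$ holds on a Zariski-dense set of labelings, so it holds generically.
\end{proof}

Together with Proposition~\ref{prop:reduce} and the rectangle case of~\cite{GR3}, Propositions~\ref{prop:tri}, \ref{prop:diamond}, \ref{prop:trap}, \ref{prop:E}, and~\ref{prop:H3} prove Theorems~\ref{thm:per} and~\ref{thm:rec}.

Two questions remain. Our argument goes case by case, and we do not know a uniform proof of Theorem~\ref{thm:rec}. It also uses subtraction throughout. It therefore does not answer the question of Grinberg and Roby~\cite{GR3,GR4} of whether periodicity holds over noncommutative semirings, which is open even for rectangles.

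\begin{thebibliography}{HPPW20}

\bibitem[Ami66]{Ami} S.~A. Amitsur. Rational identities and applications to algebra and geometry. \emph{J. Algebra}, 3:304--359, 1966.

\bibitem[BR18]{BR} A.~Berenstein and V.~Retakh. Noncommutative marked surfaces. \emph{Adv. Math.}, 328:1010--1087, 2018. arXiv:1510.02628.

\bibitem[Coh85]{Cohn} P.~M. Cohn. \emph{Free Rings and Their Relations}. Academic Press, second edition, 1985.

\bibitem[Dwy06]{Dwy} W.~G. Dwyer. Noncommutative localization in homotopy theory. In \emph{Noncommutative Localization in Algebra and Topology}, London Math. Soc. Lecture Note Ser. 330. Cambridge Univ. Press, 2006.

\bibitem[EP21]{EP} D.~Einstein and J.~Propp. Combinatorial, piecewise-linear, and birational homomesy for products of two chains. \emph{Algebr. Comb.}, 4(2):201--224, 2021. arXiv:1310.5294.

\bibitem[GR15]{GR2} D.~Grinberg and T.~Roby. Iterative properties of birational rowmotion II: rectangles and triangles. \emph{Electron. J. Combin.}, 22(3):P3.40, 2015.

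\bibitem[GR16]{GR1} D.~Grinberg and T.~Roby. Iterative properties of birational rowmotion I: generalities and skeletal posets. \emph{Electron. J. Combin.}, 23(1):P1.33, 2016.

\bibitem[GR23]{GR3} D.~Grinberg and T.~Roby. Birational rowmotion on a rectangle over a noncommutative ring. \emph{Comb. Theory}, 3(3):\#7, 2023. arXiv:2208.11156.

\bibitem[GR26]{GR4} D.~Grinberg and T.~Roby. Detropicalization as a proof technique. arXiv:2605.30511, 2026.

\bibitem[HPPW20]{HPPW} Z.~Hamaker, R.~Patrias, O.~Pechenik, and N.~Williams. Doppelg\"angers: bijections of plane partitions. \emph{Int. Math. Res. Not.}, 2020(2):487--540. arXiv:1602.05535.

\bibitem[Hop22]{Hop} S.~Hopkins. Minuscule doppelg\"angers, the coincidental down-degree expectations property, and rowmotion. \emph{Exp. Math.}, 31(3):946--974, 2022.

\bibitem[JL23]{JL} J.~Johnson and R.~I. Liu. Plane partitions and rowmotion on rectangular and trapezoidal posets. arXiv:2311.07133, 2023.

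\bibitem[JR20]{JR} M.~Joseph and T.~Roby. Birational and noncommutative lifts of antichain toggling and rowmotion. \emph{Algebr. Comb.}, 3(4):955--984, 2020. arXiv:1909.09658.

\bibitem[KVV12]{KVV} D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov. Noncommutative rational functions, their difference-differential calculus and realizations. \emph{Multidimens. Syst. Signal Process.}, 23:49--77, 2012.

\bibitem[Nee92]{Nee} A.~Neeman. The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 25:547--566, 1992.

\bibitem[NR04]{NR} A.~Neeman and A.~Ranicki. Noncommutative localisation in algebraic $K$-theory I. \emph{Geom. Topol.}, 8:1385--1425, 2004.

\bibitem[Oka21]{Oka} S.~Okada. Birational rowmotion and Coxeter-motion on minuscule posets. \emph{Electron. J. Combin.}, 28(1):P1.17, 2021. arXiv:2004.05364.

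\bibitem[Pro84]{Pro} R.~A. Proctor. Bruhat lattices, plane partition generating functions, and minuscule representations. \emph{European J. Combin.}, 5:331--350, 1984.

\bibitem[SW12]{SW} J.~Striker and N.~Williams. Promotion and rowmotion. \emph{European J. Combin.}, 33:1919--1942, 2012.

\end{thebibliography}
\end{document}
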